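\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\thmref}[1]{Theorem~\textup{\ref{#1}}}
\newcommand{\lemref}[1]{Lemma~\textup{\ref{#1}}}
\newcommand{\propref}[1]{Proposition~\textup{\ref{#1}}}
\newcommand{\corref}[1]{Corollary~\textup{\ref{#1}}}
\newcommand{\exref}[1]{Example~\textup{\ref{#1}}}

\newcommand{\KK}{\mathcal K}
\newcommand{\BB}{\mathcal B}
\newcommand{\DD}{\mathcal D}
\newcommand{\II}{\mathcal I}
\newcommand{\PP}{\mathcal P}
\newcommand{\XX}{\mathcal X}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\wilde}{\widetilde}
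\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\pann}{{}^\perp}
\newcommand{\id}{\text{\textup{id}}}

\DeclareMathOperator*{\clspn}{\overline{span}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\ad}{Ad}
\DeclareMathOperator{\aff}{aff}

\begin{document}
\title{There is a smallest exact large ideal of $B(G)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for every locally compact group $G$, the product of an arbitrary family of exact large ideals of $B(G)$ is exact. Consequently the intersection of all exact large ideals is exact, which answers a question of Kaliszewski, Landstad, and Quigg. We also construct two exact large ideals whose intersection is not exact, so their theorem on two ideals holds for the product but not, as stated, for the intersection.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}

In \cite{BGW} Baum, Guentner, and Willett reformulated the Baum-Connes conjecture, replacing the reduced crossed product by a crossed-product functor that preserves short exact sequences. One source of crossed-product functors is the family of coaction functors $\tau_E$ that Kaliszewski, Landstad, and Quigg \cite{klqfunctor} attached to the \emph{large ideals} $E$ of the Fourier-Stieltjes algebra $B(G)$. They call $E$ \emph{exact} when $\tau_E$ is exact. In \cite{klqexact}, and again in \cite[Section~2]{klq2}, they asked whether the intersection of all exact large ideals is exact. A smallest exact coaction functor exists \cite{klq2}, as does a smallest exact crossed-product functor \cite{BGW,BEW}, but these are greatest lower bounds among all functors, and their construction does not produce an exact ideal. In \thmref{smallest} we answer the question affirmatively for every locally compact group.

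The closest earlier result is \cite[Theorem~3.2]{klqexact}, which asserts that $E\cap F$ is exact whenever $E$ and $F$ are. Its proof shows that the weak*-closed product $\la EF\ra$ is exact, and then quotes the identity $\la EF\ra=E\cap F$ from \cite[Corollary~6.9]{klqfunctor}. Our main result, \thmref{product}, extends the first step from two ideals to an arbitrary family. The second step cannot be kept: in \exref{counter} we give two exact large ideals for a free group whose intersection is not exact. Thus \cite[Corollary~6.9]{klqfunctor} and \cite[Theorem~3.2]{klqexact} are false as stated, although the exact large ideals are indeed downward directed. We use neither result. \corref{intersections} gives hypotheses under which arbitrary intersections are exact.

The proof has two ingredients. The first, \propref{criterion}, describes exactness of $E$ in terms of unitary representations alone. It is modelled on Kirchberg's characterization of exact $C^*$-algebras and on Pisier's operator-space treatment of it \cite[Chapter~17]{pisier}. For the reduced Fourier-Stieltjes algebra $B_r(G)$ it should be compared with the equivalence between exactness and amenability at infinity \cite{ozawa,BCL,OS}. It also supplies exact large ideals other than $B(G)$ and $B_r(G)$, as sought in \cite[Remark~3.4]{klqexact}. The second ingredient is the recovery map of Accardi and Cecchini \cite{AC} and Petz \cite{petz}, together with an estimate of the kind proved by Carlen and Vershynina \cite{CV} and by Wilde \cite{wilde}. We use it to keep a certain dimension bounded while the number of ideals grows.

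\section{Preliminaries}\label{prelims}

Throughout, $G$ is a locally compact group, $|N|$ is the left Haar measure of $N\subset G$, and tensor products of $C^*$-algebras are minimal. A representation $u$ of $G$ is unitary and strongly continuous, acts on $H_u$, and is identified with its integrated form. We let $C^*(G)$ act in the universal representation $u_G$, and we write $\lambda$ for the regular representation and $P_L$ for the projection onto a subspace $L$.

Our conventions for coactions are those of \cite{klqfunctor}. A coaction $(A,\delta)$ makes $A$ a $B(G)$-module by $f\cdot a=(\id\otimes f)\delta(a)$. An ideal $I$ of $A$ is \emph{weakly invariant} if $B(G)\cdot I\subset I$, and then $\delta$ descends to a coaction $\delta^I$ on $A/I$. It is \emph{strongly invariant} if
\[
\clspn\delta(I)(1\otimes C^*(G))=I\otimes C^*(G).
\]
The strongly invariant ideals are the kernels in short exact sequences of coactions.

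A \emph{large ideal} is a nonzero, weak*-closed, $G$-invariant ideal $E$ of $B(G)$. Every large ideal contains $B_r(G)$ \cite[Lemma~3.14]{graded}, so intersections of large ideals are large. Put $A_E=\{a\in A:E\cdot a=0\}$. The functor $\tau_E$ sends $A$ to $A^E=A/A_E$. Since $I_E=I\cap A_E$, the ideal $E$ is exact if and only if
\begin{equation}\label{exact}
\{a\in A:E\cdot a\subset I\}=I+A_E
\end{equation}
for every coaction $(A,\delta)$ and every strongly invariant ideal $I$. Equivalently, $A_E$ maps onto $(A/I)_E$.

An \emph{$E$-representation} is a representation whose coefficients lie in $E$, that is, one that kills $\pann E$. Its tensor product with any representation is again an $E$-representation. We say that $w$ \emph{generates} $E$ if $E$ is the smallest weak*-closed ideal containing the coefficients of $w$, or equivalently if $\ker(u_G\otimes w)=\pann E$. Any representation with kernel $\pann E$ generates $E$. Write $\delta_u=(\id\otimes u)\circ\delta$. The kernel of $\delta_u$ depends only on $\ker u$, and equals $A_E$ when $\ker u=\pann E$. Since $\delta_{u_G\otimes w}=(\delta_{u_G}\otimes\id)\circ\delta_w$ and $\delta_{u_G}$ is injective,
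\begin{equation}\label{kernel}
\ker\delta_w=A_E\quad\text{whenever $w$ generates $E$.}
\end{equation}

Given representations $u,u'$ and an operator $T:H_u\to H_{u'}$, we put
\[
g\cdot T=u'(g)Tu(g)^*,\qquad d_C(T)=\sup_{g\in C}\|g\cdot T-T\|
\]
for $g\in G$ and compact $C\subset G$. For a probability measure $p$ we put $p\cdot T=\int g\cdot T\,dp(g)$. We write $|T|^2=T^*T$, and call $T$ \emph{$G$-continuous} if $g\mapsto g\cdot T$ is norm continuous. Compact operators are $G$-continuous, and $G$-continuity passes to sums, products, adjoints, tensor products, and norm limits.

We need the following form of crossed-product duality (see \cite[Section~3]{EKQ} or \cite[Section~2]{klq2}). Let $\KK=\KK(L^2(G))$ and $B=A\rtimes_\delta G$. There is a surjection $\Phi:B\rtimes G\to A\otimes\KK$, natural in $A$, which carries the dual coaction to
\[
\wilde\delta=\ad(1\otimes w_G^*)\circ(\delta\otimes_*\id).
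\]
Here $\delta\otimes_*\id$ is $\delta\otimes\id$ followed by the flip of the last two factors, and $w_G\in M(\KK\otimes C^*(G))$ is a unitary. In particular $(A\otimes\KK)_E=A_E\otimes\KK$. If $I$ is strongly invariant, then $I\rtimes G$ is a $G$-invariant ideal of $B$, and $\Phi$ maps $I\rtimes G\rtimes G$ onto $I\otimes\KK$. An approximate identity of $I\rtimes G$ therefore gives positive contractions $m_\gamma\in M(A\otimes\KK)$ such that
\begin{equation}\label{units}
\begin{gathered}
\wilde\delta(m_\gamma)=m_\gamma\otimes1,\qquad m_\gamma(A\otimes\KK)\subset I\otimes\KK,\\
m_\gamma b\to b\quad\text{for all }b\in I\otimes\KK.
\end{gathered}
\end{equation}

Finally, we use three standard results from \cite{BO}. By Kirchberg's theorem, a unital $C^*$-algebra $D\subset\BB(H)$ is exact if and only if its inclusion is a point-norm limit of compositions of unital completely positive (u.c.p.)\ maps $D\to M_n\to\BB(H)$. By the theorems of Wittstock, Haagerup, and Paulsen, a complete contraction into $\BB(H)$ extends to any larger operator space, and on a $C^*$-algebra it has the form $X^*\sigma(\cdot)Y$ with $\sigma$ a nondegenerate representation and $X,Y$ contractions. The Powers-St\o rmer inequality says that $\|\rho^{1/2}-\sigma^{1/2}\|_2^2\le\|\rho-\sigma\|_1$ for positive trace-class operators.

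\section{Main result}\label{main}

\begin{defn}
Let $(E_i)_{i\in\II}$ be a family of large ideals, with repetitions allowed. For finite $J\subset\II$ let $E_J$ be the weak*-closed span of the products $\prod_{i\in J}f_i$ with $f_i\in E_i$, and let $E_\varnothing=B(G)$. The \emph{product} of the family is the large ideal
\[
\prod_{i\in\II}E_i=\bigcap_{J\text{ finite}}E_J.
\]
For two ideals we keep the notation $\la EF\ra$ of \cite{klqexact}.
\end{defn}

\begin{thm}\label{product}
The product $E$ of any family $(E_i)_{i\in\II}$ of exact large ideals of $B(G)$ is exact. Moreover, for every coaction $(A,\delta)$ the union of the ideals $A_{E_J}$ is dense in $A_E$.
\end{thm}

\begin{thm}\label{smallest}
The intersection of all exact large ideals of $B(G)$ is exact.
\end{thm}

Our plan is to translate exactness into the existence of almost intertwining isometries, as in the next definition. Finite products are then handled by tensoring these isometries. This makes the dimension of the space $L$ below grow with the number of factors, and the work for infinite products lies in avoiding that growth.

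\begin{defn}\label{approximable}
Let $E$ be a large ideal and $w$ a representation. An \emph{$E$-isometry} for $w$ is a $G$-continuous isometry
\[
T:H_w\to L\otimes H_v\subset H_\pi\otimes H_v,
\]
where $\pi$ is an $E$-representation, $v$ is any representation, and $L$ is a finite-dimensional subspace of $H_\pi$, not necessarily invariant. We call $w$ \emph{$E$-approximable} if for every compact $C\subset G$ and $\varepsilon>0$ it has an $E$-isometry $T$ with $d_C(T)<\varepsilon$.
\end{defn}

Whenever a compact set $C$ is given, we assume that $e\in C$ and use the following notation: $U$ is a compact neighborhood of $e$, $N$ is a compact symmetric set containing $CU$, the probability measures $p$ and $p_0$ are the normalized restrictions of Haar measure to $N$ and $U$, and $\kappa=(|N|/|U|)^{1/2}$.

\begin{lem}\label{average}
Suppose that $X,Y:H_u\to H_{u'}$ satisfy
\[
\int\|(g\cdot Y-X)\zeta\|^2\,dp(g)\le\theta^2\|\zeta\|^2\quad\text{for all }\zeta\in H_u.
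\]
Then $\|p_0\cdot Y-X\|\le\kappa\theta$ and $d_C(X)\le2\kappa\theta$.
\end{lem}

\begin{proof}
For $s\in C$ the operator $s\cdot(p_0\cdot Y)$ is the average of $g\cdot Y$ over $sU\subset N$. Hence $\|s\cdot(p_0\cdot Y)-X\|\le\kappa\theta$ by the Cauchy-Schwarz inequality. Taking $s=e$ gives the first assertion, and the triangle inequality then gives the second.
\end{proof}

\begin{lem}\label{transfer}
Let $(A,\delta)$ be a coaction, $b\in A\otimes\KK$, and $\varepsilon>0$. There are a compact set $C$ and $\eta>0$ such that
\[
\|\wilde\delta_{u'}(b)(1\otimes S)-(1\otimes S)\wilde\delta_u(b)\|<\varepsilon
\]
for all representations $u,u'$ and all contractions $S:H_u\to H_{u'}$ with $d_C(S)<\eta$.
\end{lem}

\begin{proof}
By density we may assume that $b=\Phi(f)$ with $f\in C_c(G,B)$. Then
\[
\wilde\delta_u(b)=\int\Phi\bigl(i_B(f(g))i_G(g)\bigr)\otimes u(g)\,dg,
\]
so the norm in question is at most $\|f\|_1d_C(S)$, where $C$ is the support of $f$.
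\end{proof}

The next lemma is where exactness is used. For $f\in L^2(N,M_n)$ and a bounded, $*$-strongly continuous operator-valued function $y$ on $N$, put
\[
\|f\|_c=\Bigl\|\int f(g)^*f(g)\,dp(g)\Bigr\|^{1/2},
\qquad
y[f]=\int f(g)\otimes y(g)\,dp(g).
\]
The norms $\|\cdot\|_c$ are the matrix norms of the column Hilbert space $L^2(N,p)_c$, and the Cauchy-Schwarz inequality gives
\begin{equation}\label{CS}
\|y[f]\|\le\|f\|_c\sup_g\|y(g)\|.
\end{equation}

\begin{lem}\label{uniform}
Let $E$ be exact, let $w$ be an $E$-representation, and let $\pi$ have kernel $\pann E$. For finite-dimensional $L\subset H_\pi$ put $u_L(g)=P_L\pi(g)|_L\otimes u_G(g)$. Then for every $\eta>0$ there is $L$ such that
\[
\|w[f]\|\le\|u_L[f]\|+\eta^2\|f\|_c
\]
for all $n$ and all $f\in L^2(N,M_n)$.
\end{lem}

\begin{proof}
Suppose not. Then for each $L$ in the directed set $\Lambda$ of nonzero finite-dimensional subspaces there is $f_L\in L^2(N,M_{n_L})$ with
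\begin{equation}\label{bad}
\|f_L\|_c=1\quad\text{and}\quad\|w[f_L]\|>\|u_L[f_L]\|+\eta^2.
\end{equation}
We assemble these into a coaction. Give $A_L=M_{n_L}\otimes C^*(G)$ the coaction $\id\otimes\delta_G$, and let
\[
\delta:\prod_LA_L\to\prod_LM(A_L\otimes C^*(G))
\]
be the product of these maps. The right-hand side contains $(\prod_LA_L)\otimes C^*(G)$ isometrically. Let $\XX\subset\prod_LA_L$ be spanned by the finitely supported families and the families
\[
x(z,h)=\bigl(z_Lu_G[hf_L]\bigr)_L\quad\text{for }z\in\ell^\infty(\Lambda),\ h\in C(N),
\]
and let $A$ be the $C^*$-algebra generated by $\XX$.

Fix $z$. By \eqref{CS}, the map
\[
Y\mapsto\Bigl(z_L\int f_L(g)\otimes u_G(g)\otimes Y(g)\,dp(g)\Bigr)_L
\]
is bounded on $C(N,C^*(G))$. For $y\in C^*(G)$ it sends the functions $h(g)y$, $h(g)u_G(g)y$, and $h(g)yu_G(g)$ to
\[
x(z,h)\otimes y,\qquad\delta(x(z,h))(1\otimes y),\qquad(1\otimes y)\delta(x(z,h)).
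\]
The functions of each of these three types span a dense subspace of $C(N,C^*(G))$. Therefore
\[
\clspn\delta(\XX)(1\otimes C^*(G))=\overline{\XX\odot C^*(G)}=\clspn(1\otimes C^*(G))\delta(\XX).
\]
These identities pass to adjoints, sums, and products of subspaces, so they hold for $A$. Thus $\delta$ is a nondegenerate homomorphism $A\to M(A\otimes C^*(G))$. Injectivity and the coaction identity can be checked in each coordinate, so $(A,\delta)$ is a coaction.

Let $I=\{x\in A:\lim_L\|x_L\|=0\}$. The algebra $A$ is an $\ell^\infty(\Lambda)$-module, and $\delta$ is a module map. Also, $I$ is the closed union of the ideals $z^MA$, where $z^M$ is the indicator function of $\{L:L\not\supset M\}$. Hence $I$ is strongly invariant.

The $C^*$-seminorm $x\mapsto\limsup_L\|(\id\otimes w)(x_L)\|$ vanishes on $I$. It also vanishes on $A_E$: if $f\cdot x_L=0$ for all $f\in E$, then applying the trivial representation gives $(\id\otimes f)(x_L)=0$ for all $f\in E$. By \eqref{exact}, the seminorm is therefore dominated by the norm of $(A/I)^E$. For $x=x(1,1)$ we get, compressing to finite-dimensional subspaces $M\subset H_\pi$,
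\begin{align*}
\limsup_L\|w[f_L]\|
&\le\|\delta^I_\pi(x+I)\|
=\sup_M\limsup_L\|u_M[f_L]\|
\\&\le\limsup_L\|u_L[f_L]\|.
\end{align*}
This contradicts \eqref{bad}.
\end{proof}

\begin{prop}\label{criterion}
For a large ideal $E$ the following are equivalent:
\begin{enumerate}
\item $E$ is exact;
\item every $E$-representation is $E$-approximable;
\item some representation generating $E$ is $E$-approximable.
\end{enumerate}
\end{prop}

\begin{proof}
Assume (1). Let $w$ be an $E$-representation, let $C$ be compact, let $0<\eta<1$, and take $\pi$ and $L$ from \lemref{uniform}. The map $(u_L[f],\eta f)\mapsto w[f]$ is defined on a subspace of
\[
\bigl(\BB(L)\otimes C^*(G)\bigr)\oplus_\infty L^2(N,p)_c,
\]
and has completely bounded norm at most $1+\eta$. Extend it to the whole space with the same bound, and factor its restriction to the first summand. Every nondegenerate representation of that summand has the form $\id\otimes v$. So we obtain a representation $v$ and contractions $X,Y:H_w\to L\otimes H_v$ such that, with
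\[
r(g)=w(g)-(1+\eta)X^*(\pi\otimes v)(g)Y,
\]
the map $f\mapsto r[f]$ has completely bounded norm at most $\eta(1+\eta)\le2\eta$ on $L^2(N,p)_c$.

If $f_1,\dots,f_n$ are orthonormal, the row $(f_1,\dots,f_n)$ has $\|\cdot\|_c$-norm $1$. Hence $\sum_j\|r[f_j]^*\zeta\|^2\le4\eta^2$ for every unit vector $\zeta$, and Parseval's identity gives $\int\|r(g)^*\zeta\|^2\,dp(g)\le4\eta^2$. Since $w(g)r(g)^*=1-(1+\eta)(g\cdot Y)^*X$, it follows that
\[
\int\|\zeta-(g\cdot Y)^*X\zeta\|\,dp(g)\le3\eta.
\]
Consequently $\|X\zeta\|\ge1-3\eta$ and
\[
\int\|(g\cdot Y-X)\zeta\|^2\,dp(g)
\le\int\bigl(2-2\operatorname{Re}\la\zeta,(g\cdot Y)^*X\zeta\ra\bigr)\,dp(g)\le6\eta.
\]
By \lemref{average}, $d_C(X)\le2\kappa\sqrt{6\eta}$, and the $G$-continuous operator $p_0\cdot Y$ is within $\kappa\sqrt{6\eta}$ of $X$. Since $U$ is compact, there is a finite-dimensional $L'$ with $\|(1-P_{L'})\pi(g)P_L\|\le\eta$ for $g\in U$. Then $S=(P_{L'}\otimes1)(p_0\cdot Y)$ is $G$-continuous and within $\eta$ of $p_0\cdot Y$. For small $\eta$, the operator $T=S(S^*S)^{-1/2}$ is thus an $E$-isometry, and $\|T-X\|$ and $d_C(T)$ tend to $0$ with $\eta$. This proves (2).

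Clearly (2) implies (3). Assume (3), with generating representation $w$. Let $I$ be a strongly invariant ideal for a coaction $(A,\delta)$, and suppose that $E\cdot a\subset I$. Put $b=a\otimes k$, with $k\in\KK$ a rank-one projection. The image of $b$ in $(A/I)\otimes\KK$ lies in $((A/I)\otimes\KK)_E$, so $E\cdot b\subset I\otimes\KK$ for the module structure given by $\wilde\delta$.

Write an $E$-isometry for $w$ as $T=\sum_je_j\otimes T_j$, where $(e_j)$ is an orthonormal basis of $L$, and let $\pi_{jl}=\la\pi(\cdot)e_l,e_j\ra\in E$. Then
\[
(1\otimes T)^*\wilde\delta_{\pi\otimes v}(b)(1\otimes T)
=\sum_{j,l}(1\otimes T_j^*)\,\wilde\delta_v(\pi_{jl}\cdot b)\,(1\otimes T_l).
\]
The sum is finite, so by \eqref{units} it tends to $0$ when multiplied on the left by $(1-m_\gamma)\otimes1$. By \lemref{transfer}, such elements approximate $\wilde\delta_w(b)$ in norm. Therefore $\wilde\delta_w(b-m_\gamma b)\to0$. By \eqref{kernel} and \eqref{units}, $b$ lies in the closed ideal $(I+A_E)\otimes\KK$, and so $a\in I+A_E$. This proves (1).
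\end{proof}

The first part of the following lemma is what the proof of \cite[Theorem~3.2]{klqexact} establishes, by a different method.

\begin{lem}\label{finite}
\leavevmode
\begin{enumerate}
\item A finite product of exact large ideals is exact.
\item If $G$ is discrete and $w$ is a nonzero representation such that $w(C^*(G))$ is an exact $C^*$-algebra, then the large ideal $E$ generated by $w$ is exact.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $w$ and $w'$ generate $E$ and $F$, then $w\otimes w'$ generates $\la EF\ra$, because multiplication in $B(G)$ is separately weak* continuous. If $T$ is an $E$-isometry for $w$ and $T'$ is an $F$-isometry for $w'$, then after rearranging factors $T\otimes T'$ is an $\la EF\ra$-isometry for $w\otimes w'$, and
\begin{equation}\label{additive}
d_C(T\otimes T')\le d_C(T)+d_C(T').
\end{equation}
Now apply \propref{criterion}.

(2) Given a finite set $C$ and $\varepsilon>0$, choose u.c.p.\ maps $\phi:w(C^*(G))\to M_n$ and $\psi:M_n\to\BB(H_w)$ with $\|\psi\phi(w(g))-w(g)\|<\varepsilon$ for $g\in C$. Stinespring's theorem gives $\phi\circ w=W^*\pi(\cdot)W$ and $\psi=T_0^*(\cdot\otimes1)T_0$, where $W,T_0$ are isometries and $\pi$ is an $E$-representation. Then $T=(W\otimes1)T_0$ is an $E$-isometry, with $v$ trivial, and $d_C(T)^2\le2\varepsilon$.
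\end{proof}

We turn to the tool for infinite products. Let $H,H'$ be Hilbert spaces. We consider density operators $\rho$ on $H\otimes H'$ that are supported on a tensor product of finite-dimensional subspaces, and we write $\dot\rho$ for the partial trace over $H'$. Inverses are taken on supports. Identify $H\otimes H'\otimes\overline{H'}$ with the Hilbert-Schmidt operators $H'\to H\otimes H'$, and define
\[
V_\rho:H\to H\otimes H'\otimes\overline{H'},
\qquad
(V_\rho\zeta)(\zeta')=\rho^{1/2}(\dot\rho^{-1/2}\zeta\otimes\zeta').
\]
This is the Stinespring operator of the recovery map of \cite{AC,petz}. It is a partial isometry whose initial space is the support of $\dot\rho$. If $G$ is represented on $H$ and $H'$, and hence on $\overline{H'}$, then
\begin{equation}\label{natural}
g\cdot V_\rho=V_{g\cdot\rho}.
\end{equation}
Put $\aff(\rho,\sigma)=\tr(\rho^{1/2}\sigma^{1/2})\in[0,1]$. Part (2) of the next lemma is a variant of estimates in \cite{CV,wilde}, and like them it uses Petz's method of relative modular operators. What matters for us is that the constants do not depend on dimensions.

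\begin{lem}\label{recovery}
Let $\rho,\sigma$ be density operators as above, and put $t=\|(V_\rho-V_\sigma)\dot\sigma^{1/2}\|_2$.
\begin{enumerate}
\item $t\le2\|\rho-\sigma\|_1^{1/2}$.
\item If $\sigma\le c\rho$, then $t^4\le4c^{1/2}\bigl(\aff(\dot\rho,\dot\sigma)-\aff(\rho,\sigma)\bigr)$.
\end{enumerate}
\end{lem}

\begin{proof}
Hilbert-Schmidt operators $H\to H\otimes H'\otimes\overline{H'}$ correspond isometrically to Hilbert-Schmidt operators on $H\otimes H'$, with $V_\rho a$ corresponding to $\rho^{1/2}(\dot\rho^{-1/2}a\otimes1)$. In particular $V_\rho\dot\rho^{1/2}$ corresponds to $\rho^{1/2}$. Hence
\[
t\le\|\dot\sigma^{1/2}-\dot\rho^{1/2}\|_2+\|\rho^{1/2}-\sigma^{1/2}\|_2,
\]
and (1) follows from the Powers-St\o rmer inequality.

For (2) we may assume that $H$ and $H'$ are finite-dimensional and that $\dot\rho$ is invertible. For operators $a$ on $H$ and $b$ on $H\otimes H'$ define
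\[
Wa=(a\dot\rho^{-1/2}\otimes1)\rho^{1/2},\quad
Sb=\sigma^{1/2}b\rho^{-1/2},\quad
S_0a=\dot\sigma^{1/2}a\dot\rho^{-1/2}.
\]
For the Hilbert-Schmidt inner products, $W$ is an isometry and $S,S_0$ are positive. Moreover
\[
\|SWa\|_2\le\|\sigma^{1/2}(a\dot\rho^{-1/2}\otimes1)\|_2=\|S_0a\|_2.
\]
Thus $(W^*SW)^2\le W^*S^2W\le S_0^2$. Since the square root is operator monotone, $D=S_0-W^*SW$ satisfies $0\le D\le S_0$.

Let $\Omega=\dot\rho^{1/2}$. Then $W\Omega=\rho^{1/2}$ and $S_0\Omega=\dot\sigma^{1/2}$. Also $SW\Omega=\sigma^{1/2}$, because the support of $\sigma$ lies in that of $\rho$. Therefore
\[
\la D\Omega,\Omega\ra=\aff(\dot\rho,\dot\sigma)-\aff(\rho,\sigma).
\]
The operator $(V_\rho-V_\sigma)\dot\sigma^{1/2}$ corresponds to the adjoint of $WS_0\Omega-SW\Omega$, which is a difference of unit vectors. So
\[
t^2=2\operatorname{Re}\la D\Omega,S_0\Omega\ra
\le2\la D\Omega,\Omega\ra^{1/2}\la DS_0\Omega,S_0\Omega\ra^{1/2}.
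\]
Finally, since $\dot\sigma\le c\dot\rho$,
\[
\la DS_0\Omega,S_0\Omega\ra\le\|S_0^2\Omega\|_2
\le\|\dot\sigma^{1/2}\|_2\,\|\dot\sigma^{1/2}\dot\rho^{-1/2}\|\le c^{1/2}.
\qedhere
\]
\end{proof}

\begin{prop}\label{key}
Let $E$ be the product of a family $(E_i)_{i\in\II}$ of exact large ideals. Let $w_i$ generate $E_i$, and for finite $J$ let $w_J=\bigotimes_{i\in J}w_i$ act on $H_J$. Then for every compact $C$ and $\varepsilon>0$ there are a finite set $J$, an $E$-representation $u$, and a contraction $S:H_J\to H_u$ with
\[
S^*S\ge1-\varepsilon\quad\text{and}\quad d_C(S)<\varepsilon.
\]
\end{prop}

\begin{proof}
We begin with a convexity argument of Day's type (compare \cite{OS}). Let $\DD$ be the inductive limit, under the maps $b\mapsto b\otimes1$, of the $C^*$-algebras of $G$-continuous operators on the spaces $H_J$. It carries the continuous action $\alpha_g(b)=g\cdot b$. Let $\PP\subset\DD$ consist of the elements $|p\cdot R|^2$, where $R$ is a $G$-continuous contraction from some $H_J$ to the space of some $E$-representation. We can enlarge $J$ by replacing $R$ with $R\otimes1$, and then direct sums show that $\PP$ is convex.

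Claim: $\sup_{b\in\PP}\phi(b)=1$ for every state $\phi$ of $\DD$.

Granting this, for each $\theta>0$ some $b\in\PP$ satisfies $b\ge1-\theta^2$. Otherwise we could separate $1-\PP$ from the open convex set of self-adjoint elements with spectrum in $(-\infty,\theta^2)$. The separating functional would be positive, and would give a state that is at least $\theta^2$ on $1-\PP$. So take $R$ such that $S=p\cdot R$ satisfies $S^*S\ge1-\theta^2$. Then
\[
\int\|(g\cdot R-S)\zeta\|^2\,dp(g)=\int\|(g\cdot R)\zeta\|^2\,dp(g)-\|S\zeta\|^2\le\theta^2\|\zeta\|^2,
\]
and \lemref{average} gives $d_C(S)\le2\kappa\theta$. It remains to prove the claim. Fix $\phi$ and $0<\eta<1$.

\emph{Step 1: smoothing the state.}
Let $\ell$ be word length with respect to $N$ on the open subgroup generated by $N$. Finitely many translates of $N$ cover $N^2$, so $|N^n|$ grows at most exponentially. For small $r>0$ there is thus a probability measure $q$ on this subgroup with density proportional to $r^{\ell(g)}$. Some multiple of $q$ dominates $p$, and the right translates of $q$ by elements of $N^2$ are uniformly comparable with $q$. Hence the state $\omega=\int\phi\circ\alpha_g\,dq(g)$ satisfies
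\begin{equation}\label{dominate}
\int\phi\circ\alpha_g\,dp(g)\le c\,\omega
\quad\text{and}\quad
\omega\le c\,\omega\circ\alpha_{k^{-1}}\quad\text{for }k\in N^2,
\end{equation}
with a constant $c$ depending only on $N$. For a $G$-continuous operator $X$ with domain $H_J$ we write $\|X\|_\omega=\omega(X^*X)^{1/2}$.

\emph{Step 2: an almost extremal isometry.}
Call $(J,T)$ \emph{admissible} if $T:H_J\to L\otimes H_v\subset H_\pi\otimes H_v$ is an $E_J$-isometry for $w_J$ with $d_{N^2}(T)<\eta$. Such pairs exist by \lemref{finite} and \propref{criterion}. An admissible pair determines density operators $\rho_k$ on $H_\pi$, supported on $L$ and continuous in $k$, by
\[
\tr(\rho_kb)=\omega\circ\alpha_{k^{-1}}\bigl(T^*(b\otimes1)T\bigr)\quad\text{for }b\in\KK(H_\pi).
\]
Put
\[
a(J,T)=\int_{N^2}\aff(\rho_k,\rho_e)\,dk\ge0.
\]
For the rest of the proof, fix an admissible pair $(J,T)$ for which $a(J,T)$ exceeds the infimum over all admissible pairs by less than $\eta$.

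\emph{Step 3: enlarging $J$ without enlarging $L$.}
Let $J'\supset J$ be finite. By \lemref{finite}, \propref{criterion}, and \eqref{additive}, there is an $E_{J'\setminus J}$-isometry $T''$ for $w_{J'\setminus J}$ such that $(J',T')$ is admissible, where $T'=T\otimes T''$. Let $\pi''$ be the $E_{J'\setminus J}$-representation belonging to $T''$, and let $\sigma_k$ be the density operators on $H_\pi\otimes H_{\pi''}$ determined by $(J',T')$.

Since $T''$ is an isometry, $\dot\sigma_k=\rho_k$. Let $k\in N^2$. By \eqref{dominate} we have $\sigma_e\le c\sigma_k$ and $\rho_e\le c\rho_k$. \lemref{recovery}(2) shows that
\[
\Delta(k)=\aff(\rho_k,\rho_e)-\aff(\sigma_k,\sigma_e)
\]
is nonnegative and that
\begin{equation}\label{first}
\|(V_{\sigma_k}-V_{\sigma_e})\rho_e^{1/2}\|_2\le\bigl(4c^{1/2}\Delta(k)\bigr)^{1/4}.
\end{equation}
By the choice of $(J,T)$,
\begin{equation}\label{small}
\int_{N^2}\Delta(k)\,dk=a(J,T)-a(J',T')<\eta.
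\end{equation}

For compact $b$ on $H_\pi\otimes H_{\pi''}$, with $b'=k^{-1}\cdot b$, we have
\begin{align*}
\tr\bigl((k\cdot\sigma_e)b\bigr)&=\omega\bigl(T'^*(b'\otimes1)T'\bigr),\\
\tr(\sigma_kb)&=\omega\bigl((k^{-1}\cdot T')^*(b'\otimes1)(k^{-1}\cdot T')\bigr).
\end{align*}
Thus $\|k\cdot\sigma_e-\sigma_k\|_1\le2\eta$. From $\rho_e\le c\rho_k$ and \lemref{recovery}(1) we get
\begin{equation}\label{second}
\|(V_{k\cdot\sigma_e}-V_{\sigma_k})\rho_e^{1/2}\|_2\le(8c\eta)^{1/2}.
\end{equation}

Put $V=V_{\sigma_e}$. It maps $H_\pi$ to the space of the $E_{J'}$-representation $u'=\pi\otimes\pi''\otimes\overline{\pi''}$. Define a $G$-continuous contraction
\[
R=(V\otimes1)T:H_J\to H_{u'}\otimes H_v.
\]
Then $\|R\|_\omega^2=\tr(\rho_eV^*V)=1$, and
\[
k\cdot R-R=\bigl((k\cdot V)\otimes1\bigr)(k\cdot T-T)+\bigl((k\cdot V-V)\otimes1\bigr)T.
\]
The seminorm $\|\cdot\|_\omega$ of the last term is $\|(k\cdot V-V)\rho_e^{1/2}\|_2$. So \eqref{natural}, \eqref{first}, and \eqref{second} give
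\[
\|k\cdot R-R\|_\omega\le\eta+(8c\eta)^{1/2}+\bigl(4c^{1/2}\Delta(k)\bigr)^{1/4}.
\]
By \eqref{small} and the Cauchy-Schwarz inequality,
\[
\int_{N^2}\|k\cdot R-R\|_\omega^2\,dk\le c_1\eta^{1/2},
\]
where $c_1$ depends only on $N$. Now apply $\phi$ to the identity
\begin{align*}
1-|p\cdot R|^2
&=\int\alpha_g(1-|R|^2)\,dp(g)
\\&\quad+\frac12\iint\alpha_g\bigl(|R-(g^{-1}h)\cdot R|^2\bigr)\,dp(g)\,dp(h).
\end{align*}
By \eqref{dominate}, the first term contributes at most $c\,\omega(1-|R|^2)=0$. In the second we substitute $k=g^{-1}h\in N^2$ and use \eqref{dominate} again. The result is
\begin{equation}\label{estimate}
\phi(|p\cdot R|^2)\ge1-\frac{cc_1}{2|N|}\,\eta^{1/2}.
\end{equation}

\emph{Step 4: the limit over $J'$.}
Write $T=\sum_je_j\otimes T_j$ for an orthonormal basis $(e_j)$ of $L$. For any representation $u'$ and any contraction $V:L\to H_{u'}$, the operator $R=(V\otimes1)T$ satisfies
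\begin{align*}
\phi(|p\cdot R|^2)
&=\sum_{j,l}\iint\la u'(g^{-1}h)Ve_l,Ve_j\ra\,\phi\bigl((g\cdot T_j)^*(h\cdot T_l)\bigr)\,dp(g)\,dp(h)
\\&=\sum_{j,l}\la V^*u'(f_{jl})Ve_l,e_j\ra,
\end{align*}
where the functions $f_{jl}\in L^1(G)$ do not depend on $u'$ or $V$.

Restricting the operators $V$ of Step 3 to $L$ gives a net, indexed by $J'$, of completely positive contractions $V^*u'(\cdot)V:C^*(G)\to\BB(L)$. Since $L$ is fixed and finite-dimensional, the net has a point-norm cluster point $\psi$. The ideals $E_{J'}$ are weak* closed and decreasing, so the matrix entries of $\psi$ lie in all of them, hence in $E$. By Stinespring's theorem, $\psi=V_\infty^*u_\infty(\cdot)V_\infty$ for an $E$-representation $u_\infty$ and a contraction $V_\infty$. Then $R_\infty=(V_\infty\otimes1)T$ is a $G$-continuous contraction into the $E$-representation $u_\infty\otimes v$, and by the last display it satisfies \eqref{estimate}. Since $\eta$ was arbitrary, the claim follows.
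\end{proof}

\begin{proof}[Proof of \thmref{product}]
Let $(A,\delta)$ be a coaction, $a\in A_E$, and $\varepsilon>0$. Put $b=a\otimes k$, with $k\in\KK$ a rank-one projection, and take $C$ and $\eta$ from \lemref{transfer}. \propref{key} gives a contraction $S:H_J\to H_u$ with $S^*S\ge1/4$ and $d_C(S)<\eta$, where $u$ is an $E$-representation. Since $b\in(A\otimes\KK)_E$ we have $\wilde\delta_u(b)=0$, and so
\[
\|\wilde\delta_{w_J}(b)\|\le2\|(1\otimes S)\wilde\delta_{w_J}(b)\|<2\varepsilon.
\]
As $w_J$ generates $E_J$, the left-hand side is the distance from $a$ to $A_{E_J}$, by \eqref{kernel}. This proves the density assertion.

Now let $I$ be a strongly invariant ideal. By \lemref{finite} each $E_J$ is exact, so the image of $A_E$ in $A/I$ contains every $(A/I)_{E_J}$. This image is closed, so by the density assertion for $A/I$ it is all of $(A/I)_E$. Thus $E$ is exact.
\end{proof}

\begin{proof}[Proof of \thmref{smallest}]
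The product of all exact large ideals is contained in each of them, and by \thmref{product} it is one of them. It is therefore their intersection.
\end{proof}

\begin{cor}\label{intersections}
Let $(E_i)_{i\in\II}$ be a nonempty family of exact large ideals, with intersection $F$. Then $F$ is exact in each of the following cases:
\begin{enumerate}
\item $\la F^2\ra=F$;
\item the family is downward directed and $\la E_i^2\ra=E_i$ for all $i$;
\item every $E_i$ satisfies \eqref{exact} for all weakly invariant ideals.
\end{enumerate}
In case \textup{(3)}, $F$ also satisfies \eqref{exact} for all weakly invariant ideals.
\end{cor}

\begin{proof}
In each case we show that $F\subset E_J$ for all finite $J$, so that $F$ is the product of the family. In (1), $E_J$ contains a power of $F$. In (2), it contains a power of some $E_i$.

In (3), let $F'$ be any large ideal, and apply \eqref{exact} for $E_i$ to the weakly invariant ideal $\pann F'$ of $C^*(G)$. This gives $\pann\la E_iF'\ra=\pann F'+\pann E_i$, that is, $\la E_iF'\ra=E_i\cap F'$. By induction $E_J=\bigcap_{i\in J}E_i$. Next, if $I$ is weakly invariant and $E_iE_j\cdot a\subset I$, then $E_j\cdot a$ lies in the weakly invariant ideal $I+A_{E_i}$, and so $a\in I+A_{E_i}+A_{E_j}$. By induction every $E_J$ satisfies \eqref{exact} for weakly invariant ideals. The last paragraph of the proof of \thmref{product} then applies to such ideals as well.
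\end{proof}

\thmref{product} also has consequences for groups that do not mention coactions.

\begin{cor}
Let $G$ be a finitely generated discrete group. Suppose that for each $n$ there is a homomorphism of $G$ onto an exact group $G_n$ that is injective on the ball of radius $n$. Suppose also that the $G_n$ have rapid decay uniformly: there is one polynomial $P$ such that $\|\lambda_{G_n}(f)\|\le P(r)\|f\|_2$ whenever $f$ is supported on the image of the ball of radius $r$. Then $G$ is exact.
\end{cor}

\begin{proof}
Let $w_n$ be the representation of $G$ on $\ell^2(G_n)$. By \lemref{finite}(2) it generates an exact large ideal $E_n$, so $E=\prod_nE_n$ is exact. Write $\|\cdot\|_E$ for the norm of $C^*(G)/\pann E$. If $f$ is supported on the ball of radius $r\le n$ in $G$, then
\[
\|f\|_E\le\|(u_G\otimes w_n)(f)\|\le\|w_n(|f|)\|\le P(r)\|f\|_2\le P(r)\|\lambda(f)\|,
\]
where $|f|$ is the pointwise absolute value and the second inequality holds because $w_n$ is a permutation representation. Applying this to $(f^**f)^m$ and taking $2m$-th roots gives $\|f\|_E\le\|\lambda(f)\|$. Thus $B_r(G)=E$ is exact. Since $\tau_{B_r(G)}$ takes full crossed products to reduced ones, $G$ is exact.
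\end{proof}

\begin{ex}\label{counter}
We show that products cannot be replaced by intersections in \thmref{product}, even for two ideals. Let $\Sigma$ be the disjoint union of $\{0\}$ and two three-element sets $\Sigma_1,\Sigma_2$. Let $G\cong\F_{14}$ be the free product of copies $G_s$ of $\F_2$, for $s\in\Sigma$. \lemref{model} below attaches a representation of $G$ to every family of projections indexed by $\Sigma$, and we use three such families.

Choose unit vectors $x_s\in\C^4$ as follows. The vectors $x_t$ for $t\in\Sigma_2$, together with one further vector $z$, form an orthonormal basis, and
\[
x_0=3^{-1/2}\sum_{t\in\Sigma_2}x_t,
\qquad
x_s=3^{-1/2}x_0+(2/3)^{1/2}z\quad\text{for all }s\in\Sigma_1.
\]
Define vectors $y_s$ in the same way, with $\Sigma_1$ and $\Sigma_2$ interchanged. Write $x_{ab}=\la x_a,x_b\ra$ and $y_{ab}=\la y_a,y_b\ra$. Then $x_{0a}=y_{0a}=3^{-1/2}$ for $a\ne0$, and $x_{st}=y_{st}=1/3$ for $s\in\Sigma_1$, $t\in\Sigma_2$. Let $w_x$ and $w_y$, on $H_x$ and $H_y$, be the representations attached to the rank-one projections onto these vectors. Let $E$ and $F$ be the large ideals they generate. By \lemref{model}(3) and \lemref{finite}(2), both are exact. We will show that $E\cap F$ is not.

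Represent the full unital free product $D=\C^3*\C^3=C^*(\Z_3*\Z_3)$ faithfully and unitally on $H$. Let $(p_s)_{s\in\Sigma_1}$ and $(p_s)_{s\in\Sigma_2}$ be the minimal projections of the two factors, put $p_0=1$, and let $w_p$ be the attached representation. For $a\in\Sigma$ define $V_a\zeta=x_a\otimes p_a\zeta$, an operator from $H$ to the space of $w_x\otimes w_p$. If $g=h_1\cdots h_n$ is reduced, with $h_j\in G_{s_j}$, then by \lemref{model}(2)
\[
V_a^*(w_x\otimes w_p)(g)V_b=x_{as_1}x_{s_1s_2}\cdots x_{s_nb}\;p_ap_{s_1}\cdots p_{s_n}p_b.
\]
The right-hand side is unchanged if $x$ is replaced by $y$, because $p_ap_b=0$ whenever $x_{ab}\ne y_{ab}$. Hence the subrepresentation $w$ generated by the ranges of the $V_a$ also embeds in $w_y\otimes w_p$. So $w$ is an $(E\cap F)$-representation. Note that $V_0$ is an isometry, that $G_a$ fixes the range of $V_a$ pointwise, and that $V_a^*V_0=3^{-1/2}p_a$ for $a\ne0$.

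Suppose that $E\cap F$ is exact. \propref{criterion} gives $(E\cap F)$-isometries
\[
T_n:H_w\to L_n\otimes H_{v_n}\subset H_{\pi_n}\otimes H_{v_n}
\]
with $\|g\cdot T_n-T_n\|\to0$ for all $g$. The u.c.p.\ maps $\Theta_n(b)=T_n^*(b\otimes1)T_n$ on $\BB(H_{\pi_n})$ satisfy
\[
\|\Theta_n(g\cdot b)-g\cdot\Theta_n(b)\|\le2\|g\cdot T_n-T_n\|\,\|b\|.
\]
Since $\pi_n$ factors through $(u_G\otimes w_x)(C^*(G))$, Arveson's theorem extends it to a u.c.p.\ map on $\BB(H_{u_G}\otimes H_x)$. The extension is equivariant, because the group lies in its multiplicative domain. By restriction we get an equivariant u.c.p.\ map $\alpha_n:\BB(H_x)\to\BB(H_{\pi_n})$. Likewise we get $\beta_n:\BB(H_y)\to\BB(H_{\pi_n})$.

Let $e_{ab}=\la\cdot,x_b\ra x_a\in\BB(H_x)$, and let $e'_{aa}\in\BB(H_y)$ be the projection onto $y_a$. We claim that, in norm,
\begin{equation}\label{concentrate}
V_a^*\Theta_n\alpha_n(1-e_{aa})V_a\to0
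\quad\text{and}\quad
V_a^*\Theta_n\beta_n(1-e'_{aa})V_a\to0.
\end{equation}
If the first limit failed, then composing $\Theta_n\alpha_n$ with suitable vector states from the range of $V_a$ and taking a cluster point would give a $G_a$-invariant state on $\BB(H_x)$ that is nonzero on $1-e_{aa}$. By \lemref{model}(1), $G_a$ acts on the range of $1-e_{aa}$ by a multiple of its regular representation. We would therefore obtain an invariant mean on $\ell^\infty(\F_2)$, which is impossible. The second limit is proved in the same way.

Let $s\in\Sigma_1$. The contraction $m_n=\alpha_n(e_{s0})$ does not depend on $s$. By \eqref{concentrate} and the Cauchy-Schwarz inequality,
\[
V_s^*V_0-V_s^*\Theta_n\alpha_n(e_{ss}e_{00})V_0\to0.
\]
Since $e_{ss}e_{00}=3^{-1/2}e_{s0}$, this says that $V_s^*\Theta_n(m_n)V_0\to p_s$. Expanding the square, we deduce that
\[
(m_n\otimes1)T_nV_0p_s-T_nV_s\to0.
\]
Put $c_{s,n}=P_{L_n}m_n^*\beta_n(e'_{ss})m_nP_{L_n}\in\BB(L_n)$, and define a u.c.p.\ map $\psi_n=V_0^*\Theta_n(\cdot)V_0:\BB(L_n)\to\BB(H)$. The last limit and \eqref{concentrate} give
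\[
p_s\psi_n(c_{s,n})p_s\to p_s.
\]
The vectors $y_s$ for $s\in\Sigma_1$ are orthonormal, so $\sum_{s\in\Sigma_1}c_{s,n}\le1$. Increase one of the $c_{s,n}$ so that the sum is $1$; this preserves the limit. Then $\psi_n(c_{s,n})p_s\to p_s$. Also $\psi_n(c_{s,n})p_{s'}\to0$ for $s'\in\Sigma_1\setminus\{s\}$, since $c_{s,n}\le1-c_{s',n}$. Hence $\psi_n(c_{s,n})\to p_s$.

Interchanging $x$ and $y$ gives positive operators $c_{t,n}\in\BB(L_n)$ for $t\in\Sigma_2$, with sum $1$, such that $\psi_n(c_{t,n})\to p_t$ for the same maps $\psi_n$. By Boca's theorem \cite{boca}, two u.c.p.\ maps into $\BB(L_n)$ have a common u.c.p.\ extension to the full unital free product. So there are u.c.p.\ maps $\phi_n:D\to\BB(L_n)$ with $\phi_n(p_s)=c_{s,n}$ for all $s\ne0$. Now $\psi_n\phi_n(p_s)\to p_s$, so each $p_s$ is in the multiplicative domain of the induced map $D\to\prod\BB(H)/\bigoplus\BB(H)$. It follows that $\psi_n\phi_n(d)\to d$ for all $d\in D$, and hence that $D$ is exact. But $D$ contains $C^*(\F_2)$, which is not exact \cite{wassermann}. Therefore $E\cap F$ is not exact.
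\end{ex}

\begin{rem}
In \exref{counter} the ideal $\la EF\ra$ is exact, so it differs from $E\cap F$, contrary to \cite[Corollary~6.9]{klqfunctor}. As the proof of \corref{intersections} shows, equality would follow if \eqref{exact} could be applied to $I=\pann F$. However, a nonzero ideal of $C^*(G)$ contained in $\ker\lambda$ is never strongly invariant, since it is killed by $(\id\otimes\lambda)\circ\delta_G$.

The ideals $E$ and $F$ are incomparable, so neither is $B(G)$ or $B_r(G)$. Also, greatest lower bounds of exact coaction functors are exact \cite[Section~2]{klq2}, so $\tau_{E\cap F}$ is not the greatest lower bound of $\tau_E$ and $\tau_F$. This answers another question raised there.
\end{rem}

It remains to construct the representations used in \exref{counter}. They realize free products of positive definite functions, in the spirit of Bo\.zejko \cite{bozejko} and Boca \cite{boca}.

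\begin{lem}\label{model}
Let $G$ be the free product of finitely many copies $G_s$ of $\F_2$, and let $(Q_s)$ be projections on a Hilbert space $H_0$. There is a representation $w_Q$ of $G$ on a Hilbert space $H_Q\supset H_0$ such that:
\begin{enumerate}
\item $G_s$ acts trivially on $Q_sH_0$, and by a multiple of its regular representation on $H_Q\ominus Q_sH_0$;
\item if $g=h_1\cdots h_n$ with $h_j\in G_{s_j}\setminus\{e\}$ and $s_j\ne s_{j+1}$, then the compression of $w_Q(g)$ to $H_0$ is $Q_{s_1}\cdots Q_{s_n}$;
\item if $H_0$ is finite-dimensional, then $w_Q(C^*(G))$ is exact.
\end{enumerate}
\end{lem}

\begin{proof}
For $g$ as in (2) put $s(g)=s_n$. Let $(\chi_g)$ be the standard basis of $\ell^2(G)$, and put
\[
H_Q=(\chi_e\otimes H_0)\oplus\bigoplus_{g\ne e}\chi_g\otimes(1-Q_{s(g)})H_0\subset\ell^2(G)\otimes H_0.
\]
We identify $H_0$ with the first summand. Then $H_Q\ominus Q_sH_0$ is the sum of $\ell^2(G_s)\otimes(1-Q_s)H_0$ and the spaces $\ell^2(G_sg)\otimes(1-Q_{s(g)})H_0$ over the cosets $G_sg\ne G_s$. Let $h\in G_s$ act by $\lambda(h)\otimes1$ on this subspace and trivially on $Q_sH_0$. This defines $w_Q$ and gives (1).

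For $\zeta\in H_0$ we have
\[
w_Q(h_n)\zeta=Q_{s_n}\zeta+\chi_{h_n}\otimes(1-Q_{s_n})\zeta.
\]
The remaining letters translate the second term to $\chi_g\otimes(1-Q_{s_n})\zeta$, which is orthogonal to $H_0$. So (2) follows by induction.

Finally, each $w_Q(h)$, extended by zero to $\ell^2(G)\otimes H_0$, has finite propagation. If $H_0$ is finite-dimensional, then $w_Q(C^*(G))$ therefore lies in a matrix algebra over the uniform Roe algebra of $G$. That algebra is nuclear because free groups are exact \cite[Section~5.1]{BO}, and (3) follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AC}
L.~Accardi and C.~Cecchini, \emph{Conditional expectations in von Neumann algebras and a theorem of Takesaki}, J. Funct. Anal. \textbf{45} (1982), 245--273.

\bibitem{BGW}
P.~Baum, E.~Guentner, and R.~Willett, \emph{Expanders, exact crossed products, and the Baum-Connes conjecture}, Ann. K-Theory \textbf{1} (2016), 155--208.

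\bibitem{boca}
F.~Boca, \emph{Free products of completely positive maps and spectral sets}, J. Funct. Anal. \textbf{97} (1991), 251--263.

\bibitem{bozejko}
M.~Bo\.zejko, \emph{Positive definite functions on the free group and the noncommutative Riesz product}, Boll. Un. Mat. Ital. A (6) \textbf{5} (1986), 13--21.

\bibitem{BCL}
J.~Brodzki, C.~Cave, and K.~Li, \emph{Exactness of locally compact groups}, Adv. Math. \textbf{312} (2017), 209--233.

\bibitem{BO}
N.~P. Brown and N.~Ozawa, \emph{$C^*$-algebras and finite-dimensional approximations}, Grad. Stud. Math., vol.~88, Amer. Math. Soc., 2008.

\bibitem{BEW}
A.~Buss, S.~Echterhoff, and R.~Willett, \emph{The minimal exact crossed product}, Doc. Math. \textbf{23} (2018), 2043--2077; erratum appended to arXiv:1804.02725.

\bibitem{CV}
E.~A. Carlen and A.~Vershynina, \emph{Recovery map stability for the data processing inequality}, arXiv:1710.02409.

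\bibitem{EKQ}
S.~Echterhoff, S.~Kaliszewski, and J.~Quigg, \emph{Maximal coactions}, Internat. J. Math. \textbf{15} (2004), 47--61.

\bibitem{graded}
S.~Kaliszewski, M.~B. Landstad, and J.~Quigg, \emph{Exotic group $C^*$-algebras in noncommutative duality}, New York J. Math. \textbf{19} (2013), 689--711.

\bibitem{klqfunctor}
S.~Kaliszewski, M.~B. Landstad, and J.~Quigg, \emph{Coaction functors}, Pacific J. Math. \textbf{284} (2016), 147--190.

\bibitem{klqexact}
S.~Kaliszewski, M.~B. Landstad, and J.~Quigg, \emph{Exact large ideals of $B(G)$ are downward directed}, arXiv:1508.00284.

\bibitem{klq2}
S.~Kaliszewski, M.~B. Landstad, and J.~Quigg, \emph{Coaction functors, II}, Pacific J. Math. \textbf{293} (2018), 301--339.

\bibitem{ozawa}
N.~Ozawa, \emph{Amenable actions and exactness for discrete groups}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{330} (2000), 691--695.

\bibitem{OS}
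N.~Ozawa and Y.~Suzuki, \emph{On characterizations of amenable $C^*$-dynamical systems and new examples}, arXiv:2011.03420.

\bibitem{petz}
D.~Petz, \emph{Sufficient subalgebras and the relative entropy of states of a von Neumann algebra}, Comm. Math. Phys. \textbf{105} (1986), 123--131.

\bibitem{pisier}
G.~Pisier, \emph{Introduction to operator space theory}, London Math. Soc. Lecture Note Ser., vol.~294, Cambridge Univ. Press, 2003.

\bibitem{wassermann}
S.~Wassermann, \emph{On tensor products of certain group $C^*$-algebras}, J. Funct. Anal. \textbf{23} (1976), 239--254.

\bibitem{wilde}
M.~M. Wilde, \emph{Recoverability for Holevo's just-as-good fidelity}, arXiv:1801.02800.

\end{thebibliography}

\end{document}
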